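\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SL}{SL}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title[Finite birational groups without algebraic groups]{Large finite groups of birational automorphisms without algebraic group actions}
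\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\geq3$ we construct a smooth complex projective $n$-fold $X$ such that $\Bir(X)$ contains $(\ZZ/N)^{2n-2}$ for all odd $N$, although no algebraic group of positive dimension acts faithfully on any birational model of $X$. This answers a question of J.~Xu in the negative. Both the dimension and the rank are optimal.

The group $\Bir(X\times\PP^1)$ is not Jordan, yet only affine algebraic groups act faithfully on birational models of $X\times\PP^1$. Hence Xu's conjectural description of the varieties with non-Jordan birational automorphism group, which holds up to dimension three, fails in every higher dimension.
\end{abstract}

\maketitle

\section{Introduction}
The statement of the main theorem uses the following notions.

\begin{defn}[\cite{Po11}]
A group is \emph{bounded} if the orders of its finite subgroups have a common upper bound. It is \emph{Jordan} if there is a constant $c$ such that each of its finite subgroups has a normal abelian subgroup of index at most $c$.
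\end{defn}

\begin{defn}
An algebraic group \emph{acts birationally} on a variety $X$ if it acts regularly and faithfully on some variety birational to $X$.
\end{defn}

For an abelian variety $A$ we write $A[N]$ for the kernel of multiplication by $N$, and $A_{\mathrm{odd}}$ for the union of the groups $A[N]$ with $N$ odd.

\begin{thm}\label{MainThm}
For every $n\geq3$ there is a smooth complex projective variety $X$ of dimension $n$, with a morphism onto an abelian variety $A$ whose generic fiber is a conic, such that the following hold.
\begin{enumerate}
\item The action of $A_{\mathrm{odd}}$ on $A$ by translations lifts to a homomorphism $A_{\mathrm{odd}}\to\Bir(X)$. In particular, $\Bir(X)$ contains $(\ZZ/N)^{2n-2}$ for every odd $N$.
\item No algebraic group of positive dimension acts birationally on $X$.
\item The group $\Bir(X\times\PP^1)$ is not Jordan.
\item Every algebraic group which acts birationally on $X\times\PP^1$ is affine.
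\end{enumerate}
\end{thm}

The theorem settles two problems posed by J.~Xu. He asked whether a torus or an abelian variety must act birationally on $X$ as soon as $\Bir(X)$ contains $(\ZZ/p)^r$ for a sufficiently large prime $p$ (Question 1.2 in \cite{Xu18}). He proved that this is so if $X$ is not uniruled, and also if $X$ is rationally connected and $r=\dim X$ (Theorems 1.5 and 1.3 in \cite{Xu18}). Later A.~Golota showed that if $\Bir(X)$ contains $(\ZZ/N)^r$ for infinitely many $N$, then $r\leq2\dim X$, with equality only if $X$ is birational to an abelian variety (\cite{Go22}). Parts (1) and (2) show that the answer to Xu's question is negative, already for $r=2\dim X-2$.

The second problem concerns the Jordan property. Yu.~G.~Zarhin found the first varieties with non-Jordan birational automorphism group, the products of an abelian variety and a rational variety of positive dimensions (\cite{Za14}). The classification of such varieties is due to V.~L.~Popov and Zarhin for surfaces (\cite{Po11}, \cite{Za14}), and to Yu.~Prokhorov and C.~Shramov for threefolds (\cite{PS18}; see also Theorem 1.6 in \cite{Xu18}). Xu conjectured the following description in all dimensions (Conjecture 1.7 in \cite{Xu18}; the problem is recalled as open in \cite{Go22}).
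\begin{quote}
\emph{The group $\Bir(Y)$ is not Jordan if and only if a semi-abelian variety, whose toric and abelian parts both have positive dimension, acts birationally on $Y$.}
\end{quote}
The classifications above confirm this for $\dim Y\leq3$. By parts (3) and (4), the ``only if'' direction is false in every dimension at least four.

Let us outline the proof. The generic fiber of $X\to A$ is the conic of a class $\alpha\in\Br(A)$ of index two. Multiplication by an odd number $N$ fixes $\alpha$. Hence the conic descends along the Galois cover $A\to A/A[N]$, and the descent datum is an action of $A[N]$ on $X$. On the other hand, suppose that $A$ is simple and a non-affine group acts. Then the generic fiber is birational to the twist of a constant variety by a torsor under a commutative group. We show that commutativity forces $\alpha$ to be a cup product of two classes in $H^1(A,\ZZ/2)$. So we need a class of index two which is not such a product. We find one on a quotient of a Jacobian of arbitrary genus $g\geq2$, and we compute its index by the Riemann--Roch theorem on the curve.

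Several ingredients have predecessors. The obstruction for conics is a birational form of M.~Brion's description of homogeneous projective bundles (\cite{Br13}). J.~Hotchkiss and A.~Perry noted that a general abelian surface carries Brauer classes which are not cup products (Remark 23.2 in \cite{HP24}), and on a surface the index equals the period by a theorem of A.~J.~de~Jong (\cite{dJ04}). Twisted Poincar\'e bundles were used to bound indices in \cite{KL08} and \cite{HM23}. Part (3) follows from part (1) by Zarhin's theta group construction. In topology, self-coverings give closed manifolds with actions of arbitrarily large cyclic groups and no circle action; this was shown by I.~Mundet i Riera (\cite{Mu21}), using examples of Cappell, Weinberger and Yan.

Golota suggested in \cite{Go22} that algebraic groups should appear at least when the rank $r$ is close to its maximum. Our second theorem locates the threshold. It also shows that all counterexamples of the largest rank are of the kind constructed here.

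\begin{thm}\label{Sharp}
Let $n$ and $r$ be positive integers. Consider the complex varieties $X$ of dimension $n$ such that $\Bir(X)$ contains $(\ZZ/N)^r$ for infinitely many $N$, while neither $\GG_m$ nor a nonzero abelian variety acts birationally on $X$.

Such varieties exist if and only if $n\geq3$ and $r\leq2n-2$. If $r=2n-2$, then each of them is birational to a fibration over an abelian variety $B$ whose generic fiber is a conic with a nonzero class in $\Br(B)\subset\Br(\CC(B))$.
\end{thm}

Our examples have positive irregularity. They do not decide Xu's question for rationally connected varieties.

Section \ref{Pre} collects facts on Brauer groups, Galois descent and algebraic groups. The class $\alpha$ is constructed in Section \ref{Class}. Section \ref{Act} studies the symmetries of its conic. Theorem \ref{MainThm} is proved in Section \ref{Proof}, and Theorem \ref{Sharp} in Section \ref{Rank}.

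\subsection{Conventions}
Varieties are irreducible. Varieties and algebraic groups are defined over $\CC$ unless another field is named, and $\Bir(X)$ is the group of birational automorphisms of $X$ over its ground field. Whenever an abelian variety $A$ is fixed, $K$ denotes $\CC(A)$ and $\overline K$ is an algebraic closure of $K$. For $a,b\in K^*$, the quaternion algebra $(a,b)$ is generated by two anticommuting elements with squares $a$ and $b$. A conic is a smooth projective curve of genus zero.

\section{Preliminaries}\label{Pre}

\subsection{Brauer groups of abelian varieties}
Our references are \cite{BL04}, \cite{CTS21} and \cite{GS06}. Let $A$ be an abelian variety with lattice $\Lambda=H_1(A,\ZZ)$. Then $H^1(A,\ZZ/2)=\Hom(\Lambda,\ZZ/2)$, and $H^2(A,\ZZ/2)$ is the space of alternating forms on $\Lambda/2\Lambda$. The cup product of $x,y\in H^1(A,\ZZ/2)$ is the form $x\wedge y$, which has rank at most two. The group $\NS(A)$ consists of integral alternating forms on $\Lambda$, and the Kummer sequence gives an exact sequence
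\begin{equation}\label{Kummer}
0\to\NS(A)/2\NS(A)\to H^2(A,\ZZ/2)\to\Br(A)[2]\to0,
\end{equation}
whose first map is reduction modulo two.

The group $\Br(A)$ embeds into $\Br(K)$. By purity, its image consists of the classes which are unramified along every prime divisor of $A$. An element $x\in H^1(A,\ZZ/2)$ restricts to the square class of a function $f_x\in K^*$, and the image of $x\wedge y$ in $\Br(K)$ is the class of $(f_x,f_y)$.

\begin{defn}
A class in $\Br(K)$ is \emph{decomposable} if it is the image of $x\wedge y$ for some $x,y\in H^1(A,\ZZ/2)$. The other classes of $\Br(A)[2]$ are called \emph{indecomposable}.
\end{defn}

The zero class is decomposable. Note that a class of index two is always the class of some algebra $(a,b)$. Decomposability asks for $a$ and $b$ whose square roots give unramified covers of $A$.

\subsection{Galois descent}
Let $S$ be a smooth projective geometrically integral $K$-variety. The Hochschild--Serre spectral sequence and the inclusion $\Br(S)\subset\Br(K(S))$ give an exact sequence
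\begin{equation}\label{HS}
\Pic(S)\to\Pic(S_{\overline K})^{\Gal(\overline K|K)}\xrightarrow{\ \delta\ }\Br(K)\to\Br(K(S)).
\end{equation}
If $S$ is a conic of class $\alpha$, then the kernel of the last map is $\{0,\alpha\}$. This kernel is unchanged by purely transcendental extensions of $K(S)$.

\begin{rem}\label{Systems}
Let $D$ be a Galois invariant divisor class, and let $\Pi\subset|D|$ be a nonempty Galois stable linear subsystem. Then $\Pi$ descends to a Severi--Brauer variety of class $\pm\delta(D)$. Indeed, choose isomorphisms between $\mathcal O(D)$ and its Galois conjugates. Their failure to be a descent datum is a $2$-cocycle representing $\pm\delta(D)$. They act semilinearly on the space of sections defining $\Pi$, with the same cocycle.
\end{rem}

\begin{defn}\label{Twist}
A \emph{commutative extension} of $A$ is an exact sequence
\[
0\to H\to G\to A\to0,
\]
where $G$ is a connected commutative algebraic group and $H$ is affine. The generic fiber $E$ of $G\to A$ is an $H$-torsor over $K$. If $H$ acts on a projective variety $F$, then $F^E$ denotes the twist of $F_K$ by $E$.
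\end{defn}

The twist exists by Galois descent, and it is the generic fiber of the associated bundle $G\times^HF\to A$. An $H$-equivariant birational morphism induces a birational morphism of the twists.

\begin{lem}\label{Klein}
In the situation of Definition \ref{Twist}, let $H$ act on a projective space $\Pi$ of dimension $0$ or $1$. Then the Brauer class of $\Pi^E$ is decomposable.
\end{lem}

\begin{proof}
If $H$ has a fixed point, then $\Pi^E$ has a rational point and its class is zero. Otherwise $\Pi=\PP^1$, and the image $\overline H\subset\PGL_2(\CC)$ of $H$ is a commutative group without fixed points. Take $1\neq h\in\overline H$. Its fixed locus is $\overline H$-stable, so it consists of two points, and some $s\in\overline H$ exchanges them. In a suitable coordinate these points are $0$ and $\infty$, and $s(z)=1/z$. A map $z\mapsto cz$ commutes with $s$ only if $c=\pm1$. Therefore $\overline H\cong(\ZZ/2)^2$ is generated by the images of
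\begin{equation}\label{Pauli}
P_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
P_2=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\end{equation}
These matrices are eigenvectors for the conjugation action of $\overline H$. Through the \'etale $\overline H$-cover $G/\Ker(H\to\overline H)\to A$, their characters define classes $x,y\in H^1(A,\ZZ/2)$. The twist of the matrix algebra is generated by $\sqrt{f_x}\,P_1$ and $\sqrt{f_y}\,P_2$, so it is $(f_x,f_y)$.
\end{proof}

\subsection{Actions of connected algebraic groups}
We use four standard facts about a connected algebraic group $G$.
\begin{itemize}
\item If $G$ acts birationally on a variety, then it acts faithfully on a smooth projective model (\cite{Br22}, and equivariant resolution, \cite{Ko07}).
\item If $G$ acts on $Y$ and $f:Y\to Y'$ is proper with $f_*\mathcal O_Y=\mathcal O_{Y'}$, then the action descends to $Y'$ (Blanchard's lemma, see \cite{Br17}).
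\item If $G$ acts faithfully on a smooth projective variety, then the kernel of its action on the Albanese variety is affine (Nishi--Matsumura, see \cite{Br10}).
\item The group $G$ is generated by a connected affine normal subgroup and a connected central subgroup (Rosenlicht, see \cite{Br17}).
\end{itemize}

\begin{prop}\label{Models}
Let $A$ be a simple abelian variety, and let $S$ be a geometrically rational $K$-variety. Suppose that a connected algebraic group $G$ acts birationally on a complex variety with function field $K(S)$.
\begin{enumerate}
\item If $G$ is affine, then $G_K$ acts faithfully on a smooth projective $K$-variety birational to $S$.
\item If $G$ is not affine, then $S$ is $K$-birational to a twist $F^E$ as in Definition \ref{Twist}, where $F$ is a smooth projective rational variety.
\end{enumerate}
\end{prop}

\begin{proof}
Let $Y$ be a smooth projective model of $K(S)$ on which $G$ acts faithfully. The inclusion $K\subset K(S)$ gives a rational map $f:Y\dashrightarrow A$. It is a morphism, because $Y$ is smooth and $A$ is an abelian variety. Its generic fiber is smooth, projective and birational to $S$. Its general fibers are rational varieties, so $f_*\mathcal O_Y=\mathcal O_A$ and $f$ is the Albanese map. Hence $f$ is equivariant for an action by translations, given by a homomorphism $\pi:G\to A$ with affine kernel.

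If $G$ is affine, then $\pi$ is trivial and $G_K$ acts on the generic fiber. This proves (1).

If $G$ is not affine, then $\pi$ is nontrivial, hence surjective. By Rosenlicht's theorem, a connected central subgroup already maps onto $A$. Replace $G$ by this subgroup, and put $H=\Ker\pi$ and $F=f^{-1}(0)$. Since $f$ is an equivariant morphism to $G/H$, we have $Y\cong G\times^HF$ over $A$. All fibers of $f$ are isomorphic, so $F$ is smooth and rational.
\end{proof}

\section{An indecomposable class of index two}\label{Class}
This section proves the following statement.

\begin{prop}\label{Existence}
For every $g\geq2$ there are a simple abelian variety $A$ of dimension $g$ and an indecomposable class $\alpha\in\Br(A)[2]$ whose index over $K$ is two.
\end{prop}

Fix a smooth projective curve $C$ of genus $g$ whose Jacobian $J=\Pic^0(C)$ satisfies $\End(J)=\ZZ$. By \cite{Za00} one may take $y^2=h(x)$, where $h\in\QQ[x]$ has degree $2g+1$ and Galois group $S_{2g+1}$. Then $J$ is simple. Its lattice is $\Lambda_J=H^1(C,\ZZ)$, and $\NS(J)$ is generated by the cup product form $\theta$.

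Choose a symplectic basis $a_1,b_1,\dots,a_g,b_g$ of $\Lambda_J$, with $\theta(a_i,b_i)=1$, and put
\[
\lambda_1=a_1,\qquad\lambda_2=a_2+b_1,\qquad\lambda_3=b_1,\qquad\lambda_4=b_2.
\]
Then
\begin{equation}\label{Pairings}
\begin{gathered}
\theta(\lambda_1,\lambda_2)=\theta(\lambda_1,\lambda_3)=\theta(\lambda_2,\lambda_4)=1,\\
\theta(\lambda_1,\lambda_4)=\theta(\lambda_2,\lambda_3)=\theta(\lambda_3,\lambda_4)=0.
\end{gathered}
\end{equation}
Let $\gamma_i\in J[2]$ be the image of $\lambda_i/2$. It is the class of the flat line bundle on $C$ with monodromy $(-1)^{\lambda_i}$. Define
\[
\Gamma=\langle\gamma_1,\dots,\gamma_4\rangle\cong(\ZZ/2)^4,\qquad A=J/\Gamma.
\]
The abelian variety $A$ is simple. Its lattice $\Lambda$ has the basis
\[
\lambda_1/2,\ \dots,\ \lambda_4/2,\ a_3,\ b_3,\ \dots,\ a_g,\ b_g.
\]
Let $x_1,\dots,x_4\in\Hom(\Lambda,\ZZ/2)$ be the first four coordinates modulo two. They vanish on $\Lambda_J$, and they are the characters of $\Gamma=\Lambda/\Lambda_J$ dual to $\gamma_1,\dots,\gamma_4$. We define $\alpha\in\Br(A)[2]$ as the image of
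\[
e=x_1\wedge x_2+x_3\wedge x_4.
\]

\begin{lem}\label{Indec}
The class $\alpha$ is indecomposable.
\end{lem}

\begin{proof}
We have $\NS(A)\otimes\QQ=\QQ\theta$. The form $4\theta$ is integral on $\Lambda$ and takes the value $1$, so it generates $\NS(A)$. By \eqref{Pairings}, its reduction modulo two is
\[
w=x_1\wedge x_2+x_1\wedge x_3+x_2\wedge x_4.
\]
By \eqref{Kummer}, the only preimages of $\alpha$ in $H^2(A,\ZZ/2)$ are $e$ and
\[
e+w=x_1\wedge x_3+(x_2+x_3)\wedge x_4.
\]
Both forms have rank four, so neither is a cup product.
\end{proof}

To compute the index we need a vector bundle on $C$. Put $\varepsilon_{ij}=-1$ if $\{i,j\}$ is $\{1,2\}$ or $\{3,4\}$, and $\varepsilon_{ij}=1$ otherwise.

\begin{lem}\label{Bundle}
There are a vector bundle $V$ of rank four on $C$, with $\deg V\equiv2\pmod4$, and line subbundles $\eta_1,\dots,\eta_4\subset\mathcal{E}nd(V)$ of classes $\gamma_1,\dots,\gamma_4$ with the following property. If $s_i$ is a local generator of $\eta_i$, then $s_i^2$ is an invertible scalar function and $s_is_j=\varepsilon_{ij}s_js_i$.
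\end{lem}

\begin{proof}
View $\lambda_i$ as a homomorphism $\pi_1(C)\to\ZZ$. With the matrices \eqref{Pauli}, consider
\[
\pi_1(C)\to\PGL_2(\CC),\qquad\sigma\mapsto P_2^{\lambda_1(\sigma)}P_1^{\lambda_2(\sigma)}.
\]
Since $\Br(C)=0$, the associated flat bundle of matrix algebras is $\mathcal{E}nd(V')$ for a vector bundle $V'$ of rank two. The monodromy multiplies $P_i$ by $(-1)^{\lambda_i}$. Hence $P_1$ and $P_2$ span line subbundles $\eta_1,\eta_2\subset\mathcal{E}nd(V')$ of classes $\gamma_1,\gamma_2$. Their local generators anticommute, and their squares are invertible scalars.

The parity of $\deg V'$ is the obstruction in $H^2(C,\ZZ/2)=\ZZ/2$ to lifting the structure group from $\PGL_2$ to $\SL_2$. The preimage in $\SL_2$ of the group generated by the images of $P_1,P_2$ is the quaternion group. Its extension class is $u^2+uv+v^2$, for any basis $u,v$ of $H^1((\ZZ/2)^2,\ZZ/2)$. Squares of classes in $H^1(C,\ZZ/2)$ vanish, so
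\[
\deg V'\equiv\theta(\lambda_1,\lambda_2)=1\pmod2.
\]
The same construction with $\lambda_3,\lambda_4$ gives a bundle $V''$ and $\eta_3,\eta_4\subset\mathcal{E}nd(V'')$, where $\deg V''\equiv\theta(\lambda_3,\lambda_4)=0\pmod2$. The bundle $V=V'\otimes V''$ has degree $2(\deg V'+\deg V'')$ and the required properties.
\end{proof}

\begin{lem}\label{Index}
The index of $\alpha$ over $K$ is two.
\end{lem}

\begin{proof}
Fix $c\in C$, and let $\mathcal P$ be the Poincar\'e bundle on $C\times J$, with a trivialization along $\{c\}\times J$. We omit pullbacks from $C$ in the notation. Put $\mathcal V=V\otimes\mathcal P$, and let $t_i$ be the involution of $C\times J$ given by translation by $\gamma_i$ on the second factor.

The seesaw principle gives isomorphisms $\varphi_i:t_i^*\mathcal P\to\eta_i\otimes\mathcal P$. Along $\{c\}\times J$, the map $\varphi_i$ is given by a nonzero constant vector $\bar s_i\in(\eta_i)_c\subset\End(V_c)$. Rescale $\varphi_i$ so that $\bar s_i^{\,2}=1$. Compose $1\otimes\varphi_i$ with the evaluation isomorphism $V\otimes\eta_i\to V$ to obtain
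\[
\tau_i:t_i^*\mathcal V\xrightarrow{\ \sim\ }\mathcal V.
\]
For a local section $v$ of $\mathcal V$ put $T_i(v)=\tau_i(t_i^*v)$. We claim that
\begin{equation}\label{Relations}
T_i^2=1,\qquad T_iT_j=\varepsilon_{ij}T_jT_i.
\end{equation}
Indeed, $T_iT_j$ and $T_jT_i$ come from two isomorphisms $(t_it_j)^*\mathcal V\to\mathcal V$. In local trivializations of the line bundles, both are scalar multiples of $s_is_j$. So they differ by a global invertible function on $C\times J$, that is, by a constant. Along $\{c\}\times J$ they are $\bar s_i\bar s_j$ and $\bar s_j\bar s_i$, so the constant is $\varepsilon_{ij}$. In the same way $T_i^2$ is a constant, equal to $\bar s_i^{\,2}=1$.

Let $L=\CC(J)$. Then $L=K(r_1,\dots,r_4)$, where $r_i^2=f_i:=f_{x_i}$. The element $\gamma_i$ changes the sign of $r_i$ and fixes the other $r_j$. For $k=0,1$, let $W_k=H^k(C_L,\mathcal V_L)$ be the generic stalk of the $k$-th direct image of $\mathcal V$ on $J$. The $T_i$ induce $\gamma_i$-semilinear operators on the $L$-vector space $W_k$, and these still satisfy \eqref{Relations}. Consider the four pairs of $K$-linear operators
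\[
(T_1,\,T_2),\qquad(T_3,\,T_4),\qquad(r_1T_2,\,r_2T_1),\qquad(r_3T_4,\,r_4T_3).
\]
By \eqref{Relations} and semilinearity, the two members of each pair anticommute, and members of different pairs commute. The squares are $(1,1)$, $(1,1)$, $(f_1,f_2)$ and $(f_3,f_4)$, respectively. Therefore $W_k$ is a module over
\[
M_4(K)\otimes_K(f_1,f_2)\otimes_K(f_3,f_4).
\]
This is a central simple algebra of degree $16$ and class $\alpha$. If $m$ is the index of $\alpha$, then the simple module of this algebra has dimension $16m$ over $K$. Since $[L:K]=16$, it follows that $m$ divides $\dim_LW_k$. By the Riemann--Roch theorem,
\[
\dim_LW_0-\dim_LW_1=\deg V+4(1-g)\equiv2\pmod4.
\]
As $m$ also divides $4$, we get $m\leq2$. Finally $\alpha\neq0$ by Lemma \ref{Indec}.
\end{proof}

Lemmas \ref{Indec} and \ref{Index} prove Proposition \ref{Existence}.

\section{Group actions on conics over abelian varieties}\label{Act}
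In this section $A$ is any abelian variety, and $\alpha\in\Br(A)[2]$ has index two over $K$. Let $Q$ be the quaternion algebra of class $\alpha$, and let $Z$ be its conic.

\begin{prop}\label{Lift}
The action of $A_{\mathrm{odd}}$ on $K$ extends to an action on the field $K(Z)$.
\end{prop}

\begin{proof}
Let $N$ be odd. The multiplication map $[N]$ acts on $H^2(A,\ZZ/2)$ as $N^2$, that is, trivially. Hence $[N]^*\alpha=\alpha$ by \eqref{Kummer}.

Put $K_N=[N]^*K\subset K$. The extension $K|K_N$ is Galois, and its group is $A[N]$, acting by translations. Let $Q_N$ be the $K_N$-algebra obtained from $Q$ through the isomorphism $[N]^*:K\to K_N$. The quaternion algebra $Q_N\otimes_{K_N}K$ has class $[N]^*\alpha$, so it is isomorphic to $Q$. Transporting this isomorphism by $[N']^*$ gives
\[
Q_{NN'}\otimes_{K_{NN'}}K_{N'}\cong Q_{N'}
\]
for all odd $N$ and $N'$.

Choose odd numbers $1=N_0\mid N_1\mid N_2\mid\cdots$ such that every odd number divides one of them. Let $R_i$ be the function field of the conic of $Q_{N_i}$. By the above we can choose isomorphisms $R_i\cong K_{N_i}\otimes_{K_{N_{i+1}}}R_{i+1}$. They give a chain of fields
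\[
K(Z)=R_0\supset R_1\supset R_2\supset\cdots,\qquad R_0=K\otimes_{K_{N_i}}R_i.
\]
Thus $R_0|R_i$ is Galois, and restriction to $K$ identifies its group with $A[N_i]$. The groups $\Gal(R_0|R_i)$ form an increasing sequence, and their union maps isomorphically onto $A_{\mathrm{odd}}$.
\end{proof}

\begin{prop}\label{Obstruction}
Assume that $\alpha$ is indecomposable. Let $0\to H\to G\to A\to0$ be a commutative extension with generic fiber $E$, and let $H$ act on a smooth projective rational variety $F$. Then $F^E$ is $K$-birational neither to $Z$ nor to $Z\times\PP^1$.
\end{prop}

\begin{proof}
Suppose the contrary. Then $\dim F$ is $1$ or $2$, and the kernel of $\Br(K)\to\Br(K(F^E))$ is $\{0,\alpha\}$.

The neutral component $H^0$ acts trivially on $\Pic(F)$. If $F$ is a surface, then $H^0$ preserves every $(-1)$-curve. In this case we contract $H$-orbits of pairwise disjoint $(-1)$-curves as long as possible. This does not change the birational type of $F^E$, so we may assume that there is no such orbit.

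A point of $E(\overline K)$ identifies $\Pic((F^E)_{\overline K})$ with $\Pic(F)$. The Galois group acts on it through the monodromy $\Gal(\overline K|K)\to H/H^0$ of the cover $G/H^0\to A$. This homomorphism is surjective, because $G$ is connected. So \eqref{HS} gives a surjection
\[
\delta:\Pic(F)^H\to\{0,\alpha\}.
\]
It has two properties.
\begin{enumerate}
\item[(a)] $\delta(K_F)=0$, since the canonical bundle of $F^E$ is defined over $K$.
\item[(b)] If $|D|$ contains an $H$-stable linear subsystem of dimension $0$ or $1$, then $\delta(D)=0$. Indeed, $\delta(D)$ is decomposable by Remark \ref{Systems} and Lemma \ref{Klein}, so it differs from $\alpha$.
\end{enumerate}
We will deduce that $\delta=0$, which is a contradiction. If $F=\PP^1$, it is enough to apply (b) to the class of a point.

Let $F$ be a surface. Since $H$ is commutative and affine, $H=H^0\times\Phi$ with $\Phi$ finite. Then $\Pic(F)^H=\Pic(F)^\Phi$, and $F$ is a minimal rational $\Phi$-surface. By the classification of such surfaces (\cite{Is79}; Theorem 3.8 in \cite{DI09}) there are two cases.

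\emph{Case 1: $F$ is a del Pezzo surface and $\Pic(F)^H$ has rank one.} Let $D$ be the ample generator, and write $-K_F=mD$. If $m$ is odd, then $\delta(D)=0$ by (a).

If $m$ is even, then $F$ has no $(-1)$-curves and is not $\PP^2$. So $F=\PP^1\times\PP^1$, the class $D$ has bidegree $(1,1)$, and some $s\in H$ exchanges the rulings. After a change of coordinate on one factor, $s(u,v)=(v,b(u))$ with $b\in\PGL_2(\CC)$. Let $H'\subset H$ be the subgroup of index two which preserves each ruling. An element $(h_1,h_2)\in H'$ commutes with $s$, and this forces $h_1=h_2$. Hence $H'$ preserves the diagonal $\Delta$, and the $H$-orbit of $\Delta$ is $\{\Delta,s(\Delta)\}$. This orbit spans an $H$-stable subsystem of $|D|$ of dimension at most one. By (b), $\delta(D)=0$.

\emph{Case 2: $\Pic(F)^H$ has rank two and contains the fiber class $D_0$ of a conic bundle $F\to\PP^1$.} The system $|D_0|$ is an $H$-stable pencil, so $\delta(D_0)=0$. The conic bundle has a section, so $D_0$ is primitive. Therefore the kernel of
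\[
\Pic(F)^H\to\ZZ,\qquad D\mapsto D\cdot D_0
\]
is $\ZZ D_0$. The image contains $K_F\cdot D_0=-2$. If the image is $2\ZZ$, then $K_F$ and $D_0$ generate $\Pic(F)^H$, and $\delta=0$.

Otherwise there is an invariant class $D$ with $D\cdot D_0=1$. Then $D=-\frac12K_F+qD_0$ for some $q\in\QQ$. A component of a singular fiber is a $(-1)$-curve, and its intersection number with $D$ would be $\frac12$. So there are no singular fibers, and $F$ is a Hirzebruch surface $\mathbb F_m$. Let $D_1$ be the class of the negative section if $m>0$, and the class of the other ruling if $m=0$. The system $|D_1|$ is $H$-stable and has dimension at most one, so $\delta(D_1)=0$. Since $D_0$ and $D_1$ generate $\Pic(F)$, again $\delta=0$.
\end{proof}

\section{Proof of the Main Theorem}\label{Proof}

\subsection{Setup}
Put $g=n-1$, and let $A$ and $\alpha$ be as in Section \ref{Class}. Let $Z$ be the conic of $\alpha$. It has no $K$-point, since $\alpha\neq0$. Let $X$ be a smooth projective complex variety with function field $K(Z)$. The inclusion $K\subset K(Z)$ gives a morphism $X\to A$ with generic fiber $Z$, and $\dim X=n$.

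\subsection{Finite groups}
\begin{proof}[Proof of parts (1) and (3) of Theorem \ref{MainThm}]
Part (1) is Proposition \ref{Lift}.

For part (3) we follow \cite{Za14}. Let $\mathcal M$ be a line bundle on $A$ of class $4\theta$, and let $p$ be an odd prime. The bundle $\mathcal M^{\otimes p}$ is isomorphic to its translates by $A[p]$. Let $U$ be its total space. The automorphisms of $U$ which are linear on the fibers and cover a translation in $A[p]$ form a central extension of $A[p]$ by $\CC^*$. Its commutator pairing is
\[
(\lambda/p,\mu/p)\mapsto\exp\bigl(\pm2\pi i\cdot4\theta(\lambda,\mu)/p\bigr),\qquad\lambda,\mu\in\Lambda
\]
(Chapter 6 of \cite{BL04}). The determinant of $4\theta$ on $\Lambda$ is a power of two, so the pairing is nondegenerate.

Lift a basis of $A[p]$ to elements of order $p$. They generate a finite group $G_p$, which is an extension of $A[p]$ by the group of $p$-th roots of unity. The image of an abelian subgroup of $G_p$ in $A[p]$ is isotropic, so it has order at most $p^g$. Hence every abelian subgroup of $G_p$ has index at least $p^g$.

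The group $G_p$ acts faithfully on $U$. By part (1) it also acts on $X$ by birational maps, through $A[p]$. Both actions cover the same action on $A$. Therefore $G_p$ embeds into $\Bir(X\times_AU)$. The variety $X\times_AU$ is the total space of a line bundle on $X$, so it is birational to $X\times\PP^1$. As $p$ is arbitrary, $\Bir(X\times\PP^1)$ is not Jordan.
\end{proof}

\subsection{Algebraic groups}
\begin{proof}[Proof of parts (2) and (4) of Theorem \ref{MainThm}]
It suffices to consider connected groups. Suppose that a non-affine one acts birationally on $X$ or on $X\times\PP^1$. Since $A$ is simple, Proposition \ref{Models}(2) shows that $Z$ or $Z\times\PP^1$ is birational to a twist $F^E$. This contradicts Proposition \ref{Obstruction}, and part (4) follows.

It remains to exclude affine groups of positive dimension acting birationally on $X$. Such a group contains $\GG_a$ or $\GG_m$. By Proposition \ref{Models}(1), either $\GG_{a,K}$ or $\GG_{m,K}$ then acts faithfully on $Z$. In the first case there is exactly one geometric fixed point. In the second case there are exactly two, and the weights on their tangent lines have opposite signs, so the Galois group cannot exchange them. In both cases $Z$ has a $K$-point, which is a contradiction.
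\end{proof}

\begin{rem}
In part (4) one cannot replace $\PP^1$ by $\PP^2$. The variety $Z\times\PP^2$ is birational to the Severi--Brauer variety of $M_2(Q)\cong(f_1,f_2)\otimes(f_3,f_4)$. The latter is the generic fiber of a bundle $J\times^\Gamma\PP^3\to A$, and $J$ acts faithfully on the total space of this bundle.
\end{rem}

\section{Finite abelian groups of large rank}\label{Rank}
We now prove Theorem \ref{Sharp}. As in \cite{Xu18} and \cite{Go22}, we estimate a finite group separately on the base and on the fiber of the maximal rationally connected (MRC) fibration. We need three known results.

\begin{thm}[Theorem 2.1 and Lemma 2.6 in \cite{Xu18}, based on \cite{PS14}]\label{Base}
Every non-uniruled variety has a normal projective model $Y$ with the following properties. The group $B=\Aut^0(Y)$ is an abelian variety, and there is a constant $b$ such that $[G:G\cap B]\leq b$ for every finite subgroup $G\subset\Bir(Y)$.
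\end{thm}

\begin{thm}[Theorem 4.2 in \cite{PS16}, with \cite{Bi21}]\label{Fixed}
For every $d$ there is a constant $c(d)$ with the following property. A finite group acting on a smooth projective rationally connected variety of dimension $d$, over an algebraically closed field of characteristic zero, has a subgroup of index at most $c(d)$ with a fixed point.
\end{thm}

\begin{thm}[Corollary 4.12 in \cite{BZ17} for curves; \cite{SV18} for surfaces]\label{Fiber}
Let $S$ be a geometrically rational curve or surface over a field containing $\CC$. If $S$ is not birational to the product of $\PP^1$ and another variety, then $\Bir(S)$ is bounded.
\end{thm}

\begin{proof}[Proof of Theorem \ref{Sharp}]
If $n\geq3$ and $r\leq2n-2$, then Theorem \ref{MainThm} provides an example.

Conversely, let $X$ be as in the statement, and let $G_N\cong(\ZZ/N)^r$ be subgroups of $\Bir(X)$ for infinitely many $N$. The variety $X$ is not ruled, since otherwise $\GG_m$ would act birationally on it.

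Let $X\dashrightarrow Y$ be the MRC fibration, $S$ a smooth projective model of its generic fiber, and $d=\dim S$. The base is not uniruled (\cite{GHS03}), and we choose it as in Theorem \ref{Base}. A faithful action of an abelian variety has finite stabilizers. Hence $\nu=\dim B$ is at most $n-d$, and if equality holds then $Y\cong B$, with $B$ acting by translations.

Birational automorphisms of $X$ preserve the MRC fibration. So there are exact sequences
\[
1\to G_N'\to G_N\to G_N''\to1,\qquad G_N'\subset\Bir(S),\quad G_N''\subset\Bir(Y).
\]
Since $G_N''\cap B\subset B[N]$, we obtain
\begin{equation}\label{Count}
N^r\leq b\,|G_N'|\,|G_N''\cap B|\leq b\,|G_N'|\,N^{2\nu}.
\end{equation}

If $d=0$, then $B$ acts birationally on $X$, so $\nu=0$. This contradicts \eqref{Count}, because $G_N'$ is trivial. Hence $X$ is uniruled. Uniruled curves and surfaces are ruled, so $n\geq3$.

Suppose that $d\geq3$. Make the action of $G_N'$ regular on a smooth projective model of the geometric generic fiber. By Theorem \ref{Fixed}, a subgroup of index at most $c(d)$ fixes a point, and so acts faithfully on a $d$-dimensional tangent space. This subgroup is abelian and is killed by $N$, so its order is at most $N^d$. Now \eqref{Count} gives
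\[
r\leq d+2\nu\leq2n-d\leq2n-3.
\]

Suppose that $d$ is $1$ or $2$. Then $S$ is geometrically rational. Since $X$ is not ruled, Theorem \ref{Fiber} bounds the orders of the groups $G_N'$. So \eqref{Count} gives $r\leq2\nu\leq2n-2d$.

In all cases $r\leq2n-2$. Assume that equality holds. Then $d=1$ and $\nu=n-1$, so we may identify $Y$ with $B$. The curve $S$ is a conic, and its class $\beta\in\Br(\CC(B))$ is nonzero because $X$ is not ruled.

By \eqref{Count}, the index of $G_N''\cap B$ in $B[N]$ is at most some integer $k$ independent of $N$. Therefore $G_N''$ contains
\[
k!\cdot B[N]=B\bigl[N/\gcd(N,k!)\bigr].
\]
The union of these groups is Zariski dense in $B$. Every element of $G_N''$ lifts to $\Bir(X)$, so it fixes $\beta$ and preserves the ramification divisor of $\beta$. The stabilizer of this divisor in $B$ is closed, hence it is all of $B$. So the divisor is empty, and $\beta\in\Br(B)$ by purity.
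\end{proof}

\end{document}
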